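\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\title{Non-special cubic fourfolds without point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \Qbar {\overline{\Q}}

\newcommand \prim {\textup{prim}}
\newcommand \Vap {\textit{V-ap}}
\newcommand \IR {\textit{IR}}
\newcommand \rkthree {\textit{rk3}}
\newcommand \copl {\textit{copl}}
\newcommand \et {\textup{\'et}}

\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Res {Res}
\DeclareMathOperator \diag {diag}

\newtheorem {thm} {Theorem}
\newtheorem {prop} {Proposition} [section]

\begin{document}

\begin{abstract}
Addington and Auel found a cubic fourfold over $\Q$ that is apolar to a Veronese surface and has no non-zero primitive Hodge class. Their proof rests on a computer count of points over eleven finite fields. We prove their theorem by hand, with a new example on whose primitive cohomology inertia elements at $2$ and $5$ have characteristic polynomials $\Phi_3\Phi_{33}$ and $\Phi_9\Phi_{12}\Phi_{36}$. The degrees of these factors leave no room for a Hodge class. The same argument handles the other three divisors studied by Ranestad and Voisin.
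\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex cubic fourfold $X \subset \P^5$, let $\rho(X)$ be the rank of the free abelian group
\[ H^{2,2}_\prim(X,\Z) = H^4_\prim(X,\Z) \cap H^{2,2}(X). \]
The cubics with $\rho(X) > 0$ are called \emph{special}, and they make up Hassett's Noether--Lefschetz divisors in the moduli space \cite{hassett}.

Ranestad and Voisin \cite{rv} studied four divisors that come instead from the theory of power sums. Write $\langle q, f\rangle$ for the result of applying the differential operator $q(\partial)$ to a form $f$, and call $f$ \emph{apolar} to a projective variety if $\langle q,f \rangle = 0$ for all $q$ in its ideal. Cubics apolar to a Veronese surface give a divisor $D_\Vap$, and those apolar to a quartic scroll give $D_\IR$. Cubics with a partial derivative of rank at most $3$ give $D_\rkthree$. Finally, $D_\copl$ is the closure of the set of sums of cubes of ten linear forms, four of which are coplanar.

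The first of these is parametrized by plane sextics. Let $m$ be the map from cubics in $y_0,\dotsc,y_5$ to sextics in $x_0,x_1,x_2$ given by
\[ (y_0,\dotsc,y_5) \mapsto (x_0^2,\ x_0x_1,\ x_0x_2,\ x_1^2,\ x_1x_2,\ x_2^2), \]
and define its transpose by $\langle h, m^\vee(g)\rangle = \langle m(h), g\rangle$. The kernel of $m$ consists of the cubics containing a Veronese surface, so every $m^\vee(g)$ is apolar to that surface.

Ranestad and Voisin proved that $D_\Vap$ is not a Noether--Lefschetz divisor. Addington and Auel \cite[Thm.~1]{aa} strengthened this by showing that $m^\vee(g)$ is non-special for an explicit sextic $g$ over $\Q$. We give a short proof of their theorem, with a different sextic.

\begin{thm} \label{thm1}
Let
\[ g = 2x_0^5x_2 + 5x_0^4x_1^2 + 10x_0x_1^5 + 125x_1^4x_2^2 + 50x_1^2x_2^4 + 200x_0^2x_1x_2^3 + x_2^6. \]
Then $m^\vee(g)$ defines a smooth cubic fourfold $X$ with $H^{2,2}_\prim(X,\Z) = 0$. Thus $X$ is a point of $D_\Vap$ that lies on no Noether--Lefschetz divisor.
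\end{thm}

Their two companion theorems follow with little extra work. So does the case of $D_\copl$, which was first settled by Costa, Harvey, and Kedlaya \cite{chk}.

\begin{thm} \label{thm2}
The divisor $D_\IR$ contains an explicit smooth, non-special cubic defined over $\Q$.
\end{thm}

\begin{thm} \label{thm3}
The intersection $D_\rkthree \cap D_\copl$ contains an explicit smooth, non-special cubic defined over $\Q$.
\end{thm}

The earlier explicit examples are certified by a computer calculation of a zeta function. In \cite{aa} a conic bundle algorithm counts points over $\F_2,\F_4,\dotsc,\F_{2^{11}}$, and the resulting polynomial of degree $22$ is tested for irreducibility. In \cite{chk} the count is replaced by $p$-adic cohomology. Marquand and Viktorova \cite{mv} have recently applied the method of \cite{aa} to further loci.

We keep the starting point of \cite{aa}, namely that the Hodge classes are algebraic and so are acted on by the Galois group, but we use inertia in place of Frobenius. After a ramified base change, our cubics reduce at $2$ to a smooth cubic with an automorphism of order $33$, and at $5$ to one with an automorphism of order $36$. Inertia acts through these automorphisms, whose eigenvalues are found by adding up weights of monomials. The two characteristic polynomials have irreducible factors of degrees $2,20$ and $4,6,12$ respectively. Each must have a rational factor of degree $\rho(X) \le 20$, so $\rho(X) = 0$.

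The ingredients have precedents. Playing two primes against each other is van Luijk's idea \cite{vl}, and Elsenhans and Jahnel \cite{ej} refined it by comparing the possible dimensions of Galois submodules, using Frobenius. That inertia acts through automorphisms of the special fiber goes back to Serre and Tate \cite{st}. Shioda \cite{shioda} used automorphisms of large order to control Picard numbers, and Anni and Dokchitser \cite{ad} prescribed inertia by congruences to obtain large Galois images for hyperelliptic Jacobians. The complex cubic fourfolds with automorphisms of orders $33$ and $36$ appear in Zheng's classification \cite{zheng}; degenerating to such cubics was suggested by the theory of hypergeometric motives \cite{rrv}. Our contribution is to observe that this pair of degenerations excludes all primitive Hodge classes, and to realize it within the four divisors.

In \S\ref{sec:inertia} we relate $\rho(X)$ to inertia, and in \S\ref{sec:two} we find the two characteristic polynomials. The theorems are deduced in \S\ref{sec:equations}. In \S\ref{sec:checks} we check the polynomials in a second way.

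\section{Inertia in place of Frobenius}
\label{sec:inertia}

Fix a prime $\ell$ and regard $\Qbar$ as a subfield of $\C$. For a smooth cubic fourfold $X$ over $\Q$, put
\[ V = H^4_{\et,\prim}(X_{\Qbar}, \Q_\ell(2)). \]
The primitive Hodge numbers are $h^{3,1} = h^{1,3} = 1$ and $h^{2,2} = 20$, so $\dim V = 22$ and $\rho(X) \le 20$.

\begin{prop} \label{prop:factor}
For every $\tau \in \Gal(\Qbar/\Q)$, the characteristic polynomial of $\tau$ on $V$ is divisible by a polynomial of degree $\rho(X)$ with rational coefficients.
\end{prop}

\begin{proof}
Let $A \subset V$ consist of the primitive classes that are $\Q$-linear combinations of classes of surfaces in $X_{\Qbar}$. Since $\tau$ permutes these surfaces, it acts on the $\Q$-vector space $A$.

Every rational Hodge class on a smooth cubic fourfold is algebraic \cite{zucker}. Moreover, every surface in $X_\C$ is homologous to a cycle defined over $\Qbar$, because each component of the Hilbert scheme has a $\Qbar$-point. So the comparison isomorphism $V \cong H^4_\prim(X(\C),\Q(2)) \otimes \Q_\ell$ identifies $A$ with the space of primitive rational Hodge classes. Hence $A \otimes \Q_\ell$ is a subspace of $V$ of dimension $\rho(X)$ on which $\tau$ acts by a rational matrix.
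\end{proof}

To produce useful elements $\tau$, fix a prime $p \ne \ell$, a positive integer $n$ prime to $p$, and weights $w = (w_0,\dotsc,w_5) \in \Z^6$. Define the \emph{excess} of a term $c\,y^\alpha$, where $c$ is a non-zero integer, to be
\[ e(c\,y^\alpha) = n\,v_p(c) - w\cdot\alpha. \]
Suppose that a cubic form $f$ is written as a sum of terms of non-negative excess. Its \emph{initial form} $f_0$ is obtained by keeping only the terms of excess zero and replacing each coefficient $c$ by $c/p^{v_p(c)}$. The monomials of $f_0$ have weights divisible by $n$, so $f_0$ is invariant under
\[ \sigma = \diag(\zeta^{w_0},\dotsc,\zeta^{w_5}), \]
where $\zeta$ is a primitive $n$-th root of unity.

\begin{prop} \label{prop:inertia}
Suppose that $f_0$ defines a smooth cubic fourfold modulo $p$. Then $X = \{f = 0\}$ and $X_0 = \{f_0=0\}$ are smooth over $\Q$, and there is a $\tau \in \Gal(\Qbar/\Q)$ whose characteristic polynomial on $V$ is that of $\sigma^*$ on $H^4_\prim(X_0(\C),\Q)$.
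\end{prop}

\begin{proof}
Let $R \subset \Qbar$ be the valuation ring of a place over $p$. It is strictly henselian, with residue field $k = \overline\F_p$. Choose $\pi \in R$ with $\pi^n = p$. The polynomial $t^n - p$ is Eisenstein over the inertia field, so some element $\tau$ of the inertia group has $\tau(\pi) = \zeta\pi$.

In the coordinates $z_i = \pi^{w_i}y_i$, a term of excess $e$ becomes
\[ c\,y^\alpha = \frac{c}{p^{v_p(c)}}\,\pi^e z^\alpha. \]
Thus $f(y) = F(z)$ for a form $F \in R[z_0,\dotsc,z_5]$ congruent to $f_0(z)$ modulo $\pi$. The hypersurface $\mathcal X = \{F=0\} \subset \P^5_R$ has generic fiber $X_{\Qbar}$ and special fiber $Y = \{f_0 = 0\} \subset \P^5_k$. Since $Y$ is smooth and $\mathcal X$ is proper over the local ring $R$, the Jacobian criterion shows that $\mathcal X$ is smooth over $R$. By smooth and proper base change \cite[Ch.~VI, \S\S2, 4]{milne}, the restriction maps
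\[ H^4_\et(X_{\Qbar},\Q_\ell(2)) \longleftarrow H^4_\et(\mathcal X,\Q_\ell(2)) \longrightarrow H^4_\et(Y,\Q_\ell(2)) \]
are isomorphisms. They commute with cup product with the hyperplane class, so they match up the primitive parts.

Let $\tau$ act on $\Qbar[y_0,\dotsc,y_5]$ through the coefficients. It fixes $f$, preserves $R$, and sends $z_i$ to $\zeta^{w_i}z_i$, so it induces an automorphism of the scheme $\mathcal X$. On the generic fiber this automorphism defines the Galois action of $\tau$. On the special fiber it is $\sigma$, because $\tau$ acts trivially on $k$. Hence $\tau$ on $V$ is identified with $\sigma^*$ on the primitive cohomology of $Y$.

Finally, $\{f_0=0\} \subset \P^5_R$ is another smooth lift of $Y$, and $\sigma$ acts on it over $R$. Base change for this lift, followed by comparison with singular cohomology, shows that $\sigma^*$ has the same characteristic polynomial for $Y$ as for $X_0(\C)$.
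\end{proof}

The eigenvalues of $\sigma^*$ come from Griffiths' theorem \cite{griffiths}; see also \cite[Ch.~6]{voisin}. Let $S = \C[y_0,\dotsc,y_5]$, let $J$ be the ideal generated by the partial derivatives of $f_0$, and let $\Omega = \sum_i (-1)^i y_i\, dy_0 \wedge \dotsb \wedge \widehat{dy_i} \wedge \dotsb \wedge dy_5$. The theorem says that $h \mapsto \Res(h\,\Omega/f_0^{q+1})$ induces an isomorphism
\[ (S/J)_{3q-3} \cong H^{4-q,q}_\prim(X_0). \]
Now $\sigma$ fixes $f_0$ and multiplies $\Omega$ by $\zeta^{|w|}$, where $|w| = w_0 + \dotsb + w_5$. So for a monomial $y^\alpha$ of degree $0$ or $3$,
\begin{equation} \label{eigen}
y^\alpha \notin J \quad\Longrightarrow\quad \zeta^{|w| + w\cdot\alpha} \text{ is an eigenvalue of } \sigma^*.
\end{equation}
Since $\sigma^*$ is defined over $\Q$, an eigenvalue of order $d$ forces the cyclotomic polynomial $\Phi_d$ to divide the characteristic polynomial.

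\section{The reductions at 2 and 5}
\label{sec:two}

Take $\ell = 3$. We use the following two sets of data, and write $e_2$ and $e_5$ for the corresponding excesses:
\begin{align*}
p &= 2, & n &= 33, & w &= (-8,\,4,\,16,\,-2,\,1,\,0), \\
p &= 5, & n &= 36, & w &= (-8,\,4,\,9,\,16,\,18,\,0).
\end{align*}
All of our examples are built from the cubic form
\[ b = y_0^2y_2 + 10y_2^2y_4 + 25y_4^2y_3 + 5y_3^2y_1 + y_1^2y_0 + y_5^3 + y_0^2y_3 + 10y_4^2y_5, \]
whose terms have the following excesses:
\[ \begin{array}{c|cccccccc}
 & y_0^2y_2 & 10y_2^2y_4 & 25y_4^2y_3 & 5y_3^2y_1 & y_1^2y_0 & y_5^3 & y_0^2y_3 & 10y_4^2y_5 \\
\hline
e_2 & 0 & 0 & 0 & 0 & 0 & 0 & 18 & 31 \\
e_5 & 7 & 0 & 20 & 0 & 0 & 0 & 0 & 0
\end{array} \]

\begin{prop} \label{prop:main}
Let $f$ be a cubic form obtained from $b$ by adding terms with $e_2 > 0$ and $e_5 > 0$. Then $X = \{f = 0\}$ is smooth and $\rho(X) = 0$.
\end{prop}

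\begin{proof}
At $p=2$ the initial form is
\[ f_0 = y_0^2y_2 + 5y_2^2y_4 + 25y_4^2y_3 + 5y_3^2y_1 + y_1^2y_0 + y_5^3. \]
Modulo $2$ its partial derivatives are the squares of the six variables, so Proposition~\ref{prop:inertia} applies. Over $\C$, no monomial occurring in a partial derivative divides $y_1y_4y_5$, so $y_1y_4y_5 \notin J$. We have $|w| = 11$, so by \eqref{eigen} the monomials $1$ and $y_1y_4y_5$ give the eigenvalues $\zeta^{11}$ and $\zeta^{16}$. These have orders $3$ and $33$. As $\Phi_3$ and $\Phi_{33}$ have degrees $2$ and $20$, which add up to $22$, the characteristic polynomial is
\begin{equation} \label{chi2}
\Phi_3\,\Phi_{33}.
\end{equation}

At $p = 5$ the initial form is
\[ f_0 = (y_0^2y_3 + y_3^2y_1 + y_1^2y_0) + (2y_2^2y_4 + 2y_4^2y_5 + y_5^3), \]
with partial derivatives
\[ \begin{array}{lll}
y_1^2 + 2y_0y_3, \quad & y_0^2 + 2y_1y_3, \quad & y_3^2 + 2y_0y_1, \\[2pt]
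4y_2y_4, & 2y_2^2 + 4y_4y_5, \quad & 2y_4^2 + 3y_5^2.
\end{array} \]
Consider a common zero in characteristic $5$. The first row gives $(y_0y_1y_3)^2 = -8(y_0y_1y_3)^2$, so one of $y_0,y_1,y_3$ vanishes, and then all three do. In the second row, $y_4 \ne 0$ would give in turn $y_2 = 0$, $y_5 = 0$, and $y_4 = 0$. So $y_4=0$, and then $y_2 = y_5 = 0$. Thus Proposition~\ref{prop:inertia} applies again.

Over $\C$, the two rows involve disjoint sets of variables, so $S/J$ is the tensor product of the two quotient rings that they define. In the first $y_1 \ne 0$. In the second $y_2y_5 \ne 0$ and $y_5^2 \ne 0$, since neither is a linear combination of the quadrics in the second row. We have $|w| = 39$, so by \eqref{eigen} the monomials $1$, $y_1y_2y_5$, and $y_1y_5^2$ give the eigenvalues $\zeta^3$, $\zeta^{16}$, and $\zeta^7$. These have orders $12$, $9$, and $36$. The corresponding cyclotomic polynomials have degrees $4$, $6$, and $12$, which add up to $22$, so the characteristic polynomial is
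\begin{equation} \label{chi5}
\Phi_{12}\,\Phi_9\,\Phi_{36}.
\end{equation}

By Proposition~\ref{prop:factor}, both \eqref{chi2} and \eqref{chi5} have a factor in $\Q[t]$ of degree $\rho(X) \le 20$. Cyclotomic polynomials are irreducible over $\Q$, so \eqref{chi2} gives $\rho(X) \in \{0,2,20\}$. But \eqref{chi5} has no factor of degree $2$, and therefore none of degree $20$. Hence $\rho(X) = 0$.
\end{proof}

\section{The explicit cubics}
\label{sec:equations}

\subsection{Proof of Theorem \ref{thm1}} \

A cubic form $f$ satisfies $\langle (\sum a_iy_i)^3, f\rangle = 6f(a)$. Taking $h = (\sum a_iy_i)^3$ in the definition of $m^\vee$, we find that $m^\vee(x_0^ix_1^jx_2^k)$ is $i!\,j!\,k!/6$ times the coefficient of $x_0^ix_1^jx_2^k$ in
\[ (y_0x_0^2 + y_1x_0x_1 + y_2x_0x_2 + y_3x_1^2 + y_4x_1x_2 + y_5x_2^2)^3. \]
So $\frac1{120}m^\vee$ acts on the seven terms of $g$ by
\begin{align*}
2x_0^5x_2 &\mapsto y_0^2y_2, & 5x_0^4x_1^2 &\mapsto y_1^2y_0 + y_0^2y_3, \\
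10x_0x_1^5 &\mapsto 5y_3^2y_1, & 125x_1^4x_2^2 &\mapsto 25y_4^2y_3 + 25y_3^2y_5, \\
x_2^6 &\mapsto y_5^3, & 50x_1^2x_2^4 &\mapsto 10y_4^2y_5 + 10y_3y_5^2, \\
&& 200x_0^2x_1x_2^3 &\mapsto 10y_2^2y_4 + 20y_0y_4y_5 + 20y_1y_2y_5.
\end{align*}
Therefore $\frac1{120}m^\vee(g)$ is the sum of $b$ and the following four terms:
\[ \begin{array}{c|cccc}
 & 25y_3^2y_5 & 10y_3y_5^2 & 20y_0y_4y_5 & 20y_1y_2y_5 \\
\hline
e_2 & 4 & 35 & 73 & 46 \\
e_5 & 40 & 20 & 26 & 23
\end{array} \]
All the excesses are positive, so Proposition~\ref{prop:main} gives the theorem. \qed

\subsection{Proof of Theorem \ref{thm2}} \

Consider the quartic scroll on which the matrix
\[ \begin{pmatrix} y_1/20 & y_0 & y_3 & y_4 \\ y_0 & y_2 & y_4 & y_5 \end{pmatrix} \]
has rank one. For all $s$ and $t$, the coefficients of the linear form
\[ L = 20y_1 + ty_0 + t^2y_2 + s(y_3 + ty_4 + t^2y_5) \]
are the coordinates of a point of the scroll. So $L^3$ is apolar to the scroll, and hence so is the coefficient of each $s^it^j$ in $L^3$. Up to scalars, the coefficients of $t$, $t^4$, $st^2$, $st^5$, $s^2$, $s^3t^2$, $s^3t^4$, and $s^3t^6$ are the eight summands of
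\begin{align*}
f ={}& y_1^2y_0 + (y_0^2y_2 + 20y_1y_2^2) \\
&+ (y_0^2y_3 + 40y_1y_2y_3 + 40y_0y_1y_4 + 400y_1^2y_5) + 10(y_2^2y_4 + 2y_0y_2y_5) \\
&+ 5y_3^2y_1 + 25(y_4^2y_3 + y_3^2y_5) + 10(y_4^2y_5 + y_3y_5^2) + y_5^3.
\end{align*}
Thus $f$ is apolar to the scroll. The terms of $f - b$ are $25y_3^2y_5$ and $10y_3y_5^2$, which were treated above, and five more:
\[ \begin{array}{c|ccccc}
 & 20y_1y_2^2 & 40y_1y_2y_3 & 40y_0y_1y_4 & 400y_1^2y_5 & 20y_0y_2y_5 \\
\hline
e_2 & 30 & 81 & 102 & 124 & 58 \\
e_5 & 14 & 7 & 22 & 64 & 35
\end{array} \]
By Proposition~\ref{prop:main}, $f$ defines a smooth, non-special cubic. \qed

\subsection{Proof of Theorem \ref{thm3}} \

Take $X = \{b = 0\}$, which is smooth and non-special by Proposition~\ref{prop:main}. The quadric $\partial b/\partial y_5 = 10y_4^2 + 3y_5^2$ has rank $2$, so $X \in D_\rkthree$. Putting $u = 25y_3 + 10y_5$, we can also write
\[ b = (y_0^2y_3 + 5y_3^2y_1 + y_1^2y_0) + (y_0^2y_2 + 10y_2^2y_4 + y_4^2u) + y_5^3. \]
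It is classical that a general cubic in three variables is a sum of four cubes, and that a general cubic in four variables is a sum of five (Sylvester's pentahedral theorem). Hence $b$ is a limit of sums of $4+5+1$ cubes in which the first four linear forms are coplanar, and $X \in D_\copl$. \qed

\section{Verification}
\label{sec:checks}

The proofs are complete, but the polynomials \eqref{chi2} and \eqref{chi5} can be tested without Griffiths' theorem. By the Lefschetz fixed point formula, the fixed locus of $\sigma^j$ on $X_0(\C)$ has Euler characteristic $5 + T_j$, where $T_j$ is the sum of the $j$-th powers of the roots of the characteristic polynomial. In the table below, the fixed locus is read off from the weights and $T_j$ is computed from \eqref{chi2} or \eqref{chi5}. The two agree in every row.
\[ \begin{array}{c|c|l|r|r}
n & j & \text{fixed locus} & \text{Euler char.} & T_j \\
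\hline
33 & 1,\,3 & \text{five points} & 5 & 0 \\
33 & 11 & \text{a cubic threefold} & -6 & -11 \\
\hline
36 & 1 & \text{five points} & 5 & 0 \\
36 & 4 & \text{a plane cubic and three points} & 3 & -2 \\
36 & 9 & \text{a cubic surface and two points} & 11 & 6 \\
36 & 12 & \text{two plane cubics} & 0 & -5 \\
36 & 18 & \text{a cubic threefold and a point} & -5 & -10
\end{array} \]

\begin{thebibliography}{99}

\bibitem{aa}
N.~Addington and A.~Auel.
\newblock Some non-special cubic fourfolds.
\newblock {\em Doc. Math.}, 23:637--651, 2018.
\newblock Also arXiv:1703.05923.

\bibitem{ad}
S.~Anni and V.~Dokchitser.
\newblock Constructing hyperelliptic curves with surjective {G}alois representations.
\newblock {\em Trans. Amer. Math. Soc.}, 373:1477--1500, 2020.

\bibitem{chk}
E.~Costa, D.~Harvey, and K.~S. Kedlaya.
\newblock Zeta functions of nondegenerate hypersurfaces in toric varieties via controlled reduction in $p$-adic cohomology.
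\newblock arXiv:1806.00368.

\bibitem{ej}
A.-S. Elsenhans and J.~Jahnel.
\newblock On the computation of the {P}icard group for {K3} surfaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 151:263--270, 2011.

\bibitem{griffiths}
P.~Griffiths.
\newblock On the periods of certain rational integrals. {I}, {II}.
\newblock {\em Ann. of Math. (2)}, 90:460--541, 1969.

\bibitem{hassett}
B.~Hassett.
\newblock Special cubic fourfolds.
\newblock {\em Compositio Math.}, 120(1):1--23, 2000.

\bibitem{mv}
L.~Marquand and S.~Viktorova.
\newblock Cubic fourfolds containing highly singular hyperplane sections.
\newblock arXiv:2601.20778.

\bibitem{milne}
J.~S. Milne.
\newblock {\em \'Etale cohomology}.
\newblock Princeton Univ. Press, Princeton, NJ, 1980.

\bibitem{rv}
K.~Ranestad and C.~Voisin.
\newblock Variety of power sums and divisors in the moduli space of cubic fourfolds.
\newblock {\em Doc. Math.}, 22:455--504, 2017.
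\newblock Also arXiv:1309.1899.

\bibitem{rrv}
D.~P. Roberts and F.~Rodriguez Villegas.
\newblock Hypergeometric motives.
\newblock {\em Notices Amer. Math. Soc.}, 69(6):914--929, 2022.

\bibitem{st}
J.-P. Serre and J.~Tate.
\newblock Good reduction of abelian varieties.
\newblock {\em Ann. of Math. (2)}, 88:492--517, 1968.

\bibitem{shioda}
T.~Shioda.
\newblock On the {P}icard number of a complex projective variety.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 14:303--321, 1981.

\bibitem{vl}
R.~van Luijk.
\newblock K3 surfaces with {P}icard number one and infinitely many rational points.
\newblock {\em Algebra Number Theory}, 1(1):1--15, 2007.

\bibitem{voisin}
C.~Voisin.
\newblock {\em Hodge theory and complex algebraic geometry. {II}}.
\newblock Cambridge Univ. Press, Cambridge, 2003.

\bibitem{zheng}
Z.~Zheng.
\newblock On abelian automorphism groups of hypersurfaces.
\newblock arXiv:2004.09008.

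\bibitem{zucker}
S.~Zucker.
\newblock The {H}odge conjecture for cubic fourfolds.
\newblock {\em Compositio Math.}, 34(2):199--209, 1977.

\end{thebibliography}

\end{document}
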